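\documentclass[12pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\wT}{\widehat{T}}
\newcommand{\oU}{\overline{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Div}{\mathrm{Div}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}

\begin{document}

\title[Duality for tori without local duality]
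{Duality for tori on a curve over $\CC((t))$, without local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over $\CC((t))$.
Colliot-Th\'el\`ene and Harari proved two duality theorems relating the
Tate--Shafarevich groups of a $K$-torus to those of its character module.
We derive both by a short argument from Poincar\'e duality for curves.
The argument needs no local duality theorem and no cohomology of tori on
open subsets of the curve. It also identifies the maximal divisible
subgroups which occur in the statement.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une d\'emonstration courte des deux th\'eor\`emes de dualit\'e
de Colliot-Th\'el\`ene et Harari pour les tores sur $\CC((t))(C)$. Elle part
de la dualit\'e de Poincar\'e et n'utilise aucune dualit\'e locale.
\end{abstract}

\maketitle

\section*{Introduction}

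Let $\kappa$ be an algebraically closed field of characteristic zero, for
instance $\CC$, and let $k=\kappa((t))$. Fix a smooth, projective,
geometrically integral $k$-curve $C$, with function field $K$ and set of
closed points $\Omega$. Each $v\in\Omega$ gives a completion $K_v$. A
commutative $K$-group scheme $G$ thus has Tate--Shafarevich groups
$$\Sha^i(K,G)=\Ker\Big[H^i(K,G)\to\prod_{v\in\Omega}H^i(K_v,G)\Big].$$
When $G$ is a torus, $\Sha^1(K,G)$ classifies the $G$-torsors which have a
point over every $K_v$.

The purpose of this note is to give a simpler proof of the main theorem of
Colliot-Th\'el\`ene and Harari \cite[Thms.~7.1 and 7.2]{CTH}. Below, $\Div$
stands for the maximal divisible subgroup. The last sentence of the
statement is a complement which the proof supplies.

\medskip

\noindent{\bf Theorem.} {\it Let $T$ be a $K$-torus with character module
$\wT$. There are pairings of torsion groups, functorial in $T$,
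\begin{gather*}
\Sha^1(K,T)\times\Sha^2(K,\wT)\to\Q/\Z(-1),\\
\Sha^1(K,\wT)\times\Sha^2(K,T)\to\Q/\Z(-1).
\end{gather*}
The four groups in the induced pairings
\begin{gather*}
\Sha^1(K,T)\times\Sha^2(K,\wT)/\Div\to\Q/\Z(-1),\\
\Sha^1(K,\wT)\times\Sha^2(K,T)/\Div\to\Q/\Z(-1)
\end{gather*}
are finite, and these two pairings are perfect. If an extension of $K$ of
degree $d$ splits $T$, then $\Div=d\cdot\Sha^2$ in both cases.}

\medskip

The proof in \cite{CTH} follows the method that Harari and Szamuely
\cite{HS} developed for $p$-adic curves. One writes one Tate--Shafarevich
group as a kernel and the other as a cokernel, and compares the two by means
of duality on an open subset of $C$ and duality over all the $K_v$. This
requires local duality for finite modules and for tori \cite[\S3]{CTH}, an
exact sequence involving all the places and a compatibility between local
and global pairings \cite[Prop.~4.3]{CTH}, and an $\ell$-adic duality for
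tori on open subsets \cite[\S5]{CTH}. The two halves of the theorem are then
proved separately, one prime at a time.

The work closest to the present note is that of Izquierdo \cite{Iz1}, who
extends the theorem to curves over higher local fields. He treats finite
modules by the method of \cite{HS}, and then reduces tori to finite modules
\cite[\S\S2--3]{Iz1}. Later results of the same type, for other fields and
schemes, may be found in \cite{Iz2} and \cite{EKM}.

We keep Izquierdo's two steps. The main simplification is in the first:
{\it local duality is not needed at all}. For a finite module $M$ and a
small open subset $V\subset C$, the group $\Sha^i(K,M)$ is the {\it image}
of $H^i_c(V,M)\to H^i(V,M)$. Under Poincar\'e duality the transpose of this
map is a map of the same kind, and a map and its transpose have dual images.
This settles the case of finite modules (\S2).

In the second step (\S3), we write $\Sha^1$ of $T$, or of $\wT$, as the
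kernel of a map between Tate--Shafarevich groups of finite modules. In the
direct limit, {\it the transpose of this map is multiplication by $d$ on
$\Sha^2$}. This gives both dualities at once, for all primes together, with
no inverse limit and no use of the structure of groups of cofinite type.

Several ideas are borrowed. The duality of the images of $H^i_c\to H^i$ is
classical in the theory of parabolic cohomology (see \cite{De}). Shrinking
an open set until certain finite groups stabilise is a device of \cite{HS}
and \cite{CTH}, and the cases $i=1,2$ of Proposition~\ref{small} below are in
substance in \cite[\S6]{CTH}. Limits of Kummer sequences are a standard tool,
used for example in \cite{Dem}, \cite{HS} and \cite{Iz1}. No result specific
to these papers is assumed: the proof, which occupies \S\S1--3, rests on the
textbook facts recalled in \S1. In \S4, which is not needed for the theorem,
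we check that our pairings are those of \cite{CTH} up to sign.

\medskip

\noindent{\bf Notation}

\smallskip

Cohomology is \'etale cohomology, and open subsets of $C$ are nonempty. If
$j:U\to C$ is an open subset and $M$ is a sheaf on $U$, then $H^i_c(U,M)$
means $H^i(C,j_!M)$. The restrictions of a class $z\in H^i(U,M)$ to $K$ and
to $K_v$ are written $z_K$ and $z_v$. We fix an algebraic closure
$\overline k$ of $k$ and put $\oU=U\times_k\overline k$.

Let $\mu=\Q/\Z(1)$ be the sheaf of all roots of unity. A {\it finite sheaf}
is a locally constant sheaf $M$ of finite abelian groups; its Cartier dual
is $M'=\mathcal{H}om(M,\mu)$. By Puiseux's theorem
$\Gal(\overline k/k)=\widehat\Z(1)$, so that
$$H^1(k,\Q/\Z)=\varinjlim_n\Hom(\mu_n,\Q/\Z)=\Q/\Z(-1).$$
For a finite abelian group $B$ we put $B^D=\Hom(B,\Q/\Z(-1))$. The kernel and
cokernel of multiplication by $n$ on a group or sheaf $B$ are written
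${}_nB$ and $B/n$.

\section{Curves: cohomology with compact support}

\subsection{Standard facts}

Every finite Galois module over $K$ extends to a finite sheaf $M$ on some
open subset $j:U\to C$, and \cite[III.1.16]{Mi1}
\begin{equation}\label{limit}
H^i(K,M)=\varinjlim_{V\subset U}H^i(V,M).
\end{equation}
Restriction from $C$ to $U$ gives the map $\eps$ which forgets supports. It
lies in the exact localisation sequence (cf.\ \cite[II.2.3]{Mi2})
\begin{equation}\label{loc}
H^i_c(U,M)\xrightarrow{\ \eps\ }H^i(U,M)\to\bigoplus_{v\notin U}H^i(K_v,M).
\end{equation}
Indeed, the cone of $j_!M\to Rj_*M$ is supported on $C\setminus U$, and its
part at $v$ computes the cohomology of $M$ over the henselisation of $K$ at
$v$. That field has the same absolute Galois group as $K_v$.

For $V\subset U$ open, extension by zero gives
$e:H^i_c(V,M)\to H^i_c(U,M)$. It comes from a map of sheaves which is the
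identity over $V$, so
\begin{equation}\label{ext}
\eps(e(x))|_V=\eps(x)\qquad\text{for }x\in H^i_c(V,M).
\end{equation}

The complexes $j_!M\otimes^LRj_*M'$ and $Rj_*M\otimes^Lj_!M'$ are extensions
by zero from $U$. By adjunction, evaluation over $U$ extends uniquely to a
morphism from each of them to $j_!\mu$. This defines cup products with
values in $H^*_c(U,\mu)$ whenever one factor has compact support. They
satisfy
\begin{align}
x\cup\eps(y)&=\eps(x)\cup y
 &&\text{for }x\in H^i_c(U,M),\ y\in H^r_c(U,M'),\label{sym}\\
e(x)\cup y&=e(x\cup y|_V)
 &&\text{for }x\in H^i_c(V,M),\ y\in H^r(U,M').\label{proj}
\end{align}
The same uniqueness proves these formulas: the two sides come from morphisms
to $j_!\mu$ whose source is an extension by zero from $U$ (resp.\ $V$), and
which agree over $U$ (resp.\ $V$).

\subsection{Poincar\'e duality}

We use Poincar\'e duality for curves over $\overline k$ in the following
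form \cite[V.2.1, VI.11.2]{Mi1}.

\smallskip

{\it There is a Galois-invariant trace isomorphism
$H^2_c(\oU,\mu)\simeq\Q/\Z$, compatible with the maps $e$. For a finite
sheaf $M$, the groups $H^q_c(\oU,M)$ and $H^q(\oU,M')$ are finite and vanish
for $q>2$, and the cup product
$H^q_c(\oU,M)\times H^{2-q}(\oU,M')\to\Q/\Z$ is perfect.}

\smallskip

One descends to $k$ exactly as one does to a finite field
\cite[V.2.3]{Mi1}; here is the argument. Let $\sigma$ be a topological
generator of $\Gal(\overline k/k)\simeq\widehat\Z$. For a torsion Galois
module $N$ one has $H^p(k,N)=0$ for $p\geq2$, and evaluation of cocycles at
$\sigma$ gives $H^1(k,N)\simeq N/(\sigma-1)N$ \cite[XIII, \S1]{Se}. Hence,
for $N$ finite, the cup product
\begin{equation}\label{zhat}
H^1(k,N)\times H^0(k,\Hom(N,\Q/\Z))\to H^1(k,\Q/\Z)
\end{equation}
is a perfect pairing of finite groups. Moreover, the Hochschild--Serre
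spectral sequence gives an isomorphism, compatible with the maps $e$,
$$\tr:H^3_c(U,\mu)\simeq H^1(k,H^2_c(\oU,\mu))\simeq\Q/\Z(-1).$$

\begin{prop}\label{poincare}
For a finite sheaf $M$ on $U$ and any $i$, the rule
$(x,y)\mapsto\tr(x\cup y)$ defines perfect pairings of finite groups
\begin{gather*}
H^i_c(U,M)\times H^{3-i}(U,M')\to\Q/\Z(-1),\\
H^i(U,M)\times H^{3-i}_c(U,M')\to\Q/\Z(-1).
\end{gather*}
\end{prop}

\begin{proof}
As $M''=M$, it is enough to treat the first pairing. The Hochschild--Serre
spectral sequences have two columns, and reduce to the exact sequences
\begin{gather*}
0\to H^1(k,H^{i-1}_c(\oU,M))\to H^i_c(U,M)\to H^0(k,H^i_c(\oU,M))\to0,\\
0\to H^1(k,H^{2-i}(\oU,M'))\to H^{3-i}(U,M')\to H^0(k,H^{3-i}(\oU,M'))\to0.
\end{gather*}
These spectral sequences are compatible with cup products. So the two
subgroups are orthogonal, and the subgroup in each row is paired with the
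quotient in the other. By Poincar\'e duality on $\oU$, both of these pairings
are, up to sign, of the form \eqref{zhat}. They are therefore perfect
pairings of finite groups, and the five lemma gives the result.
\end{proof}

\section{Finite modules: Tate--Shafarevich groups as images}

In this section $M$ is a finite sheaf on an open subset $U\subset C$. For
$V\subset U$ open, put
$$H^i_!(V,M)=\Ima\big[\eps:H^i_c(V,M)\to H^i(V,M)\big].$$
By \eqref{loc}, this is the group of classes $a\in H^i(V,M)$ such that
$a_v=0$ for all $v\notin V$.

\begin{lem}\label{interior}
The formula
$$\langle\eps(x),\eps(y)\rangle_V=\tr(x\cup\eps(y))=\tr(\eps(x)\cup y)$$
defines a perfect pairing of finite groups
$$H^i_!(V,M)\times H^{3-i}_!(V,M')\to\Q/\Z(-1).$$
\end{lem}

\begin{proof}
The two traces are equal by \eqref{sym}. The first depends on $y$ only
through $\eps(y)$, and by Proposition~\ref{poincare} it vanishes for all $x$
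only if $\eps(y)=0$. The second gives the same two facts for $x$.
\end{proof}

\begin{prop}\label{small}
Let $i\geq0$. For every sufficiently small open subset $V\subset U$,
restriction to $K$ is an isomorphism
$$H^i_!(V,M)\xrightarrow{\ \sim\ }\Sha^i(K,M).$$
\end{prop}

\begin{proof}
The group $H^i(U,M)$ is finite. So for $V$ small enough, each of its
elements $z$ satisfies:

\smallskip
(i) if $z_K=0$, then $z|_V=0$;

(ii) if $z_v\neq0$ for some $v\in\Omega$, then $z_v\neq0$ for some
$v\notin V$.
\smallskip

\noindent For (i) use \eqref{limit}; for (ii) remove at most one point for
each $z$.

Let $a\in H^i_!(V,M)$. By \eqref{ext}, $a=z|_V$ for some $z\in H^i(U,M)$. We
have $z_v=a_v=0$ for $v\notin V$, so $a_K\in\Sha^i(K,M)$ by (ii). If $a_K=0$,
then $a=0$ by (i).

Conversely, a class in $\Sha^i(K,M)$ extends to some open $W\subset V$ by
\eqref{limit}. By \eqref{loc}, the extension is $\eps(x)$ for some
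$x\in H^i_c(W,M)$. By \eqref{ext}, the element $\eps(e(x))$ of $H^i_!(V,M)$
restricts to the given class.
\end{proof}

\begin{theo}\label{finite}
For each finite Galois module $M$ over $K$ there is a perfect pairing of
finite groups, functorial in $M$,
$$\Sha^1(K,M)\times\Sha^2(K,M')\to\Q/\Z(-1).$$
\end{theo}

\begin{proof}
Take $V$ so small that Proposition~\ref{small} applies to $M$ in degree $1$
and to $M'$ in degree $2$, and use Lemma~\ref{interior}.

The pairing does not change if $V$ is replaced by $W\subset V$. Indeed,
represent the two classes by $x\in H^1_c(W,M)$ and $y\in H^2_!(V,M')$. They
are also represented by $e(x)\in H^1_c(V,M)$ and $y|_W\in H^2_!(W,M')$, and
$\tr(e(x)\cup y)=\tr(x\cup y|_W)$ by \eqref{proj}. Functoriality now follows
from that of the cup product, since a morphism of finite modules extends
over any small enough $V$.
\end{proof}

\begin{rema}
The base field enters this section only through
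Proposition~\ref{poincare}. Over a $p$-adic or higher local base field, the
corresponding duality on open subsets therefore yields in the same way the
dualities between Tate--Shafarevich groups of finite modules proved in
\cite[Thm.~4.4]{HS} and \cite[\S2]{Iz1}.
\end{rema}

\section{Tori: Kummer sequences and the two dualities}

Let $T$ be a $K$-torus, split by an extension $L/K$ of degree $d$. Let
$(A,A')$ be either $(T,\wT)$ or $(\wT,T)$. For every field $F\supset K$,
\begin{equation}\label{killed}
d\cdot H^1(F,A)=0.
\end{equation}
This follows by restriction and corestriction along $L\otimes_KF$, because
$H^1(-,\Gm)$ and $H^1(-,\Z)$ vanish on fields.

For $n\geq1$, put
$$E_n(F,\wT)=H^1(F,\wT/n),\qquad E_n(F,T)=H^2(F,{}_nT).$$
The Kummer sequences
\begin{equation}\label{kummer}
0\to\wT\xrightarrow{n}\wT\to\wT/n\to0,\qquad
1\to{}_nT\to T\xrightarrow{n}T\to1
\end{equation}
give in both cases an exact sequence, functorial in $F$,
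\begin{equation}\label{long}
H^1(F,A)\xrightarrow{n}H^1(F,A)\xrightarrow{u_n}E_n(F,A)
\xrightarrow{q_n}{}_nH^2(F,A)\to0.
\end{equation}
For $m\geq1$, the morphisms of two-term complexes
$$[A\xrightarrow{n}A]\xrightarrow{(1,m)}[A\xrightarrow{nm}A]
\xrightarrow{(m,1)}[A\xrightarrow{n}A]$$
extend to morphisms of Kummer sequences. They induce maps
$\iota:E_n\to E_{nm}$ and $\pi:E_{nm}\to E_n$ such that
\begin{equation}\label{rules}
\iota u_n=m\,u_{nm},\qquad q_{nm}\iota=q_n,\qquad
\pi u_{nm}=u_n,\qquad q_n\pi=m\,q_{nm}.
\end{equation}
For $A=\wT$, the map $\iota$ comes from multiplication by $m$ and $\pi$ from
reduction modulo $n$. For $A=T$, the map $\iota$ comes from inclusion and
$\pi$ from the $m$-th power.

Let $S_n(A)$ be the kernel of $E_n(K,A)\to\prod_vE_n(K_v,A)$, that is,
$$S_n(\wT)=\Sha^1(K,\wT/n),\qquad S_n(T)=\Sha^2(K,{}_nT).$$
Evaluation of characters makes $\wT/n$ and ${}_nT$ Cartier dual, and it makes
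the map defining $\iota$ on either side the transpose of the map defining
$\pi$ on the other. Theorem~\ref{finite} thus provides perfect pairings of
finite groups $\langle\ ,\ \rangle_n:S_n(A)\times S_n(A')\to\Q/\Z(-1)$ with
\begin{equation}\label{adjoint}
\langle\iota\alpha,\beta\rangle_{nm}=\langle\alpha,\pi\beta\rangle_n,
\qquad
\langle\alpha,\iota\beta\rangle_{nm}=\langle\pi\alpha,\beta\rangle_n.
\end{equation}
From now on $n$ runs over the positive multiples of $d$, ordered by
divisibility.

\begin{lem}\label{kernel}
{\rm(i)} If $d$ divides $m$, the sequence
$$0\to\Sha^1(K,A)\xrightarrow{u_n}S_n(A)\xrightarrow{\iota}S_{nm}(A)$$
is exact. In particular $\Sha^1(K,A)$ is finite.

{\rm(ii)} The maps $q_n$ induce an isomorphism
$\varinjlim_n(S_n(A),\iota)\simeq\Sha^2(K,A)$.
\end{lem}

\begin{proof}
Suppose that $d$ divides $m$. Over every field $F\supset K$, the map $u_n$ is
injective by \eqref{killed} and \eqref{long}. Using also \eqref{rules}, we
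get $\Ima u_n\subset\Ker\iota\subset\Ker q_n=\Ima u_n$, so that
\begin{equation}\label{same}
\Ima u_n=\Ker\iota=\Ker q_n\qquad\text{in }E_n(F,A).
\end{equation}

(i) The sequence $0\to H^1(F,A)\to E_n(F,A)\to E_{nm}(F,A)$ is thus exact for
$F=K$ and for each $F=K_v$. Take the kernels of the maps from the global
sequence to the product of the local ones.

(ii) Injectivity follows from \eqref{same} for $F=K$. An element
$b\in\Sha^2(K,A)$ is torsion, so $b=q_n(\beta)$ for some $n$ and some
$\beta\in E_n(K,A)$. For every $v$ we have $q_n(\beta_v)=0$, hence
$\iota(\beta_v)=0$ in $E_{nd}(K_v,A)$ by \eqref{same}. So $\iota(\beta)$ lies
in $S_{nd}(A)$, and it maps to $b$.
\end{proof}

Let $a\in\Sha^1(K,A)$ and $b\in\Sha^2(K,A')$. Write $b=q_n(\beta)$ with
$\beta\in S_n(A')$, and put
\begin{equation}\label{def}
\langle a,b\rangle=\langle u_n(a),\beta\rangle_n\in\Q/\Z(-1).
\end{equation}
For every $m\geq1$, formulas \eqref{adjoint} and \eqref{rules} give
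$\langle u_{nm}(a),\iota\beta\rangle_{nm}=\langle u_n(a),\beta\rangle_n$. By
Lemma~\ref{kernel}(ii) for $A'$, the pairing \eqref{def} is therefore well
defined and bilinear. It may be computed with any sufficiently divisible
$n$, so it is independent of $L$ and functorial in $T$.

\begin{theo}\label{tori}
The homomorphism
$$\lambda:\Sha^2(K,A')\to\Sha^1(K,A)^D$$
defined by \eqref{def} is surjective. Its kernel is $d\cdot\Sha^2(K,A')$, and
this is the maximal divisible subgroup of $\Sha^2(K,A')$.
\end{theo}

\begin{proof}
Put $B=\Sha^2(K,A')$, and let $m$ be any positive multiple of $d$. By
\eqref{adjoint}, the dual of the sequence of finite groups in
Lemma~\ref{kernel}(i) is the exact sequence
$$S_{nm}(A')\xrightarrow{\ \pi\ }S_n(A')\xrightarrow{\lambda q_n}
\Sha^1(K,A)^D\to0.$$
So $\lambda$ is surjective. Suppose that $b=q_n(\beta)$, with
$\beta\in S_n(A')$, lies in $\Ker\lambda$. Then $\beta=\pi(\gamma)$ for some
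$\gamma\in S_{nm}(A')$, and $b=m\,q_{nm}(\gamma)\in mB$ by \eqref{rules}.
Conversely $mB\subset\Ker\lambda$, since $m$ kills $\Sha^1(K,A)$.

Thus $\Ker\lambda=mB$ for every positive multiple $m$ of $d$. In particular
$dB=rdB$ for all $r\geq1$, so $dB$ is divisible. Every divisible subgroup of
$B$ is contained in $dB$, which is therefore the maximal one.
\end{proof}

The cases $A=T$ and $A=\wT$ of Theorem~\ref{tori}, together with the
finiteness of $\Sha^1(K,A)$, are the theorem of the introduction.

\begin{remas}
(1) For $T=\Gm$ one may take $d=1$. One recovers the divisibility of
$\Sha^2(K,\Gm)$ and of $\Sha^2(K,\Z)=\Sha^1(K,\Q/\Z)$. The latter is obtained
in \cite[Cor.~2.5]{CTH} from the special fibre of a regular model of $C$.

(2) The proof applies to any field $k$ of characteristic zero whose absolute
Galois group is isomorphic to $\widehat\Z$, with $H^1(k,\Q/\Z)$ in place of
$\Q/\Z(-1)$.
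\end{remas}

\section{Comparison with the original pairings}

Extend $T$ to a torus over an open subset $U$, and let $\cA$, $\cA'$ be the
resulting extensions of $A$, $A'$. Evaluation of characters gives a cup
product
$$H^1(U,\cA)\times H^2_c(U,\cA')\to H^3_c(U,\Gm).$$
Let $\theta:\Q/\Z(-1)\to H^3_c(U,\Gm)$ be the composite of $\tr^{-1}$ with the
map induced by $\mu\subset\Gm$.

\begin{prop}\label{compare}
Let $a\in\Sha^1(K,A)$ be the restriction of a class $a_U\in H^1(U,\cA)$.
Every $b\in\Sha^2(K,A')$ has a lift $b_c\in H^2_c(U,\cA')$ such that
$$a_U\cup b_c=\pm\,\theta(\langle a,b\rangle).$$
The sign depends only on whether $A$ is $T$ or $\wT$.
\end{prop}

\begin{proof}
Write $b=q_n(\beta)$ with $\beta\in S_n(A')$. Formulas \eqref{ext} and
\eqref{proj} hold, with the same proofs, for any pairing of sheaves. We may
therefore shrink $U$ until the conclusion of Proposition~\ref{small} holds on
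$U$ for $\wT/n$ and ${}_nT$. The sequences \eqref{kummer} extend to exact
sequences on $U$, so $u_n$ and $q_n$ are defined on the cohomology of $U$,
with or without supports.

Lift $\beta$ to a class $\beta_c$ with compact support on $U$, and put
$b_c=q_n(\beta_c)$. The class $u_n(a_U)$ vanishes over every $K_v$, so
$\langle a,b\rangle=\tr(u_n(a_U)\cup\beta_c)$. It remains to see that
$$u_n(a_U)\cup\beta_c=\pm\,a_U\cup q_n(\beta_c)\qquad\text{in }H^3_c(U,\Gm).$$
If $A=\wT$, then $u_n$ and $q_n$ are induced by maps of sheaves, and this is
the functoriality of the cup product. If $A=T$, they are the boundary maps of
the two sequences \eqref{kummer}. The second sequence is obtained from the
first by applying $\mathcal{H}om(-,\Gm)$, and the formula is the usual
compatibility of cup products with boundary maps.
\end{proof}

\begin{rema}
In \cite[\S\S5 and 7]{CTH}, the group $H^3_c(U,\Gm)$ is identified with
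$\Q/\Z(-1)$, and the pairings are given by $a_U\cup b_c$, independently of the
lift $b_c$. By Proposition~\ref{compare} they agree with \eqref{def} up to
sign. Theorem~\ref{tori} may thus replace \cite[Thms.~7.1 and 7.2]{CTH} in the
applications made there, such as the description of the obstruction to the
Hasse principle for torsors under $T$ \cite[Cor.~8.3]{CTH}.
\end{rema}

\end{document}
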